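# A short proof of the Kifer–Varadhan stable limit theorems for nonconventional sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kifer and Varadhan found the tails of a polynomial $F$ in independent heavy-tailed variables, and proved functional stable limit theorems for $\sum F(X_n,\dots,X_{n+\ell-1})$ and $\sum F(X_n,X_{2n},\dots,X_{\ell n})$. We give a short proof of all three theorems at full strength. We index each monomial by the first variable that occurs in it with the top exponent, and show that the resulting vectors may be replaced by independent copies. Both limit theorems then follow from the classical theorem for i.i.d. sums. The limit along arithmetic progressions is an explicit finite sum of time-scaled Lévy processes.

## 1. Results and previous work

### Tails

Let $X_1,\dots,X_\ell$ be independent, with
$$P(\pm X_j>z)=(c_j^\pm+o(1))\,z^{-\alpha_j}(\ln z)^{k_j}\qquad(z\to\infty),\tag{1}$$
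where $0<\alpha_j<2$, $k_j\ge0$ is real, and $c_j^++c_j^->0$. Let $g_\theta(x)=\prod_jx_j^{\sigma_j(\theta)}$, $\theta\in\Theta$, be a finite family of monomials with nonnegative integer exponents, not all constant. Put
$$\beta=\min_{\theta,j}\frac{\alpha_j}{\sigma_j(\theta)}\in(0,2),\qquad J(\theta)=\{j:\beta\sigma_j(\theta)=\alpha_j\},\qquad w(J)=\sum_{j\in J}(k_j+1),$$
$$\kappa=\max_\theta w(J(\theta))-1\ge0,\qquad u(z)=z^{-\beta}(\ln z)^\kappa .$$
We call $J(\theta)$ the *core* of $\theta$. Both $\theta$ and its core are called *leading* if $w(J(\theta))=\kappa+1$. Let $\Theta_*$ be the set of leading $\theta$. Our $\beta,\kappa,\Theta_*$ are the $\alpha_*,k_*,\Theta_*$ of [KV].

**Theorem 1** ([KV, Theorem 2.1]). *Let $Y\in\mathbb R^\Theta$ have coordinates $Y(\theta)=g_\theta(X_1,\dots,X_\ell)$.*

*(i) There is a measure $\mu$ carried by the coordinate subspace $\mathbb R^{\Theta_*}$, of polar form $\nu(ds)\,r^{-1-\beta}dr$ with $\nu$ finite and nonzero, such that*
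$$\lim_{z\to\infty}\frac{EW(Y/z)}{u(z)}=\int W\,d\mu\tag{2}$$
*for every continuous $W$ with $|W(x)|\le C\min(1,|x|^2)$. Repeated monomials are allowed here.*

*(ii) Let $F=\sum_\theta h_\theta g_\theta$, with distinct monomials and all $h_\theta\ne0$. Then the two limits $\lim_{z\to\infty}P(\pm F(X_1,\dots,X_\ell)>z)/u(z)$ exist, are finite, and have positive sum.*

### Limit theorems

Now let $X_1,X_2,\dots$ be i.i.d. with tails (1), and let $F$ be as in (ii). We consider the *shift case* $q_j(n)=n+j-1$ and the *progression case* $q_j(n)=jn$. Put $\tau(x)=x/(1+x^2)$, applied coordinatewise to vectors, and
$$b_N=N^{1/\beta}(\beta^{-1}\ln N)^{\kappa/\beta},\qquad a_N=b_NE\tau(Y/b_N).$$
Then $Nu(b_N)\to1$. For $0\le t\le T$ define
$$\Xi_N(\theta,t)=\frac1{b_N}\Big(\sum_{1\le n\le Nt}g_\theta(X_{q_1(n)},\dots,X_{q_\ell(n)})-Nt\,a_N(\theta)\Big).$$
Write $\Xi_N$ for the $\mathbb R^\Theta$-valued process, and put $\xi_N=\langle h,\Xi_N\rangle$.

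Call two cores $J,J'$ *similar* if $J'=J+r$ (shift case) or $J'=rJ$ (progression case) for some $r$. Equal cores are similar. As in [KV], stable laws may be degenerate and need not be strictly stable.

**Theorem 2** ([KV, Theorems 2.3 and 2.4]). *In each case there is a $\beta$-stable process $\Xi$ whose coordinates are Lévy processes, nondegenerate for $\theta\in\Theta_*$ and zero otherwise, with the following properties. Put $\xi=\langle h,\Xi\rangle$.*

*(a) In the shift case, $\Xi$ and $\xi$ are Lévy processes, and $\Xi_N\to\Xi$ and $\xi_N\to\xi$ in finite-dimensional distributions. Each coordinate of $\Xi_N$ converges weakly in $J_1$. However, $\Xi_N$ and $\xi_N$ may fail to converge in each of $J_1,J_2,M_1,M_2$.*

*(b) In the progression case, $\Xi_N\Rightarrow\Xi$ and $\xi_N\Rightarrow\xi$ in $J_1$. The coordinates of $\Xi$ may be dependent, and $\Xi$ and $\xi$ may have dependent increments.*

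*(c) Suppose no two distinct elements of $\Theta_*$ have similar cores. Then in both cases the coordinates of $\Xi$ are independent, $\Xi$ and $\xi$ are Lévy processes, and $\Xi_N\Rightarrow\Xi$ and $\xi_N\Rightarrow\xi$ in $J_1$.*

### Previous work and what is new

The only proof of these theorems in full that I know of is in [KV]. It has three main parts.

- Tails of products are computed by repeated truncation and integration by parts.
- The shift case uses Tyran-Kamińska's limit theorem for dependent stationary sequences [T], or alternatively a blocking and tightness argument.
- The progression case has a separate proof. The integers are decomposed according to their prime factors up to $\ell$. A limit is found for each finite truncation of this decomposition, and these limits are shown to be Cauchy in the Prokhorov metric.

The new contribution is a single reduction of both cases to i.i.d. vectors (Section 3). It needs no limit theorem for dependent sequences, blocking, tightness estimate or prime decomposition. It also gives the finite formula (12) for the progression limit, which [KV] obtain as a limit of truncations. The product computation is replaced by one inequality (Lemma 3).

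Several ingredients come from [KV]: grouping by cores, the geometric mean in Lemma 4, colouring a dependency graph, and realigning monomials in the shift case. The comparison with Gamma laws is suggested in their Remark 3.2. All of these steps are proved below. Apart from textbook facts, we use only the following result.

**Skorokhod's theorem** ([S]; [K, Theorem 16.14]). *For each $N$ let $\zeta_{N,1},\zeta_{N,2},\dots$ be i.i.d. random vectors. If $\sum_{i\le N}\zeta_{N,i}\Rightarrow\Lambda(1)$ for a Lévy process $\Lambda$, then $\sum_{i\le Nt}\zeta_{N,i}\Rightarrow\Lambda(t)$ in $J_1$ on every interval $[0,S]$.*

## 2. Proof of Theorem 1

For $a\ge1$ let $H_a=e^{\gamma_a/\beta}$, where $\gamma_a$ has the Gamma law with shape $a$ and rate 1. Then
$$G_a(z):=P(H_a>z)\sim z^{-\beta}(\beta\ln z)^{a-1}/\Gamma(a).$$
The product of independent copies of $H_a$ and $H_b$ has the law of $H_{a+b}$.

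**Lemma 3.** *Let $U,V\ge0$ be independent, with $P(U>z)=(c+o(1))G_a(z)$ and $P(V>z)=(c'+o(1))G_b(z)$, where $c,c'\ge0$. Then $P(UV>z)=(cc'+o(1))G_{a+b}(z)$.*

*Proof.* Given $\varepsilon>0$, choose $K$ so that for all $x>0$,
$$|P(U>x)-cG_a(x)|\le\varepsilon G_a(x)+(1+c)\mathbf 1_{x<K}.$$
Put $x=z/V$ and take expectations over $\{V>0\}$. Since $P(V>z/K)=o(G_{a+b}(z))$, we get, with $H_a$ independent of $V$,
$$|P(UV>z)-cP(H_aV>z)|\le\varepsilon P(H_aV>z)+o(G_{a+b}(z)).$$
The same inequality for the pair $(V,H_a)$ gives $P(H_aV>z)=(c'+o(1))G_{a+b}(z)$. Substitute this and let $\varepsilon\to0$. ∎

For a subset $J$ of a core, put $V_J=\prod_{j\in J}X_j^{\alpha_j/\beta}$; the exponents are integers. By (1), the positive and negative parts of the $j$th factor satisfy the hypothesis of Lemma 3 with $a=k_j+1$. Apply the lemma repeatedly and sum over the possible signs of the factors. For $J\ne\emptyset$ this gives
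$$P(\pm V_J>z)=(C_J^\pm+o(1))\,z^{-\beta}(\ln z)^{w(J)-1},\qquad C_J^++C_J^->0.\tag{3}$$
In particular, $P(|V_J|>x)\le Cx^{-\beta}(\ln(e+x))^{w(J)-1}$ for all $x>0$. Taking $x=\delta z/(1+r)$, with $\delta>0$ fixed, we obtain
$$P(r|V_J|>\delta z)\le C_\delta(1+r)^\beta z^{-\beta}(\ln z)^{w(J)-1}\qquad(r\ge0,\ z\ge e).\tag{4}$$

**Lemma 4.** *For all $\theta,\theta'$, possibly equal, $P(|Y(\theta)|>z,\ |Y(\theta')|>z)=O(u(z))$. This probability is $o(u(z))$ unless $J(\theta)=J(\theta')$ and this core is leading.*

*Proof.* Let $J=J(\theta)\cap J(\theta')$. Then $|Y(\theta)Y(\theta')|^{1/2}=R|V_J|$, where $R=\prod_{j\notin J}|X_j|^{s_j}$ and every $s_j<\alpha_j/\beta$. So $R$ is independent of $V_J$ and $ER^\beta<\infty$.

The probability in question is at most $P(R|V_J|>z)$. This is $o(z^{-\beta})$ if $J=\emptyset$, and otherwise it is $O(z^{-\beta}(\ln z)^{w(J)-1})$ by (4). Finally, $w(J)\le\kappa+1$, with equality only if the two cores are equal and leading. ∎

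In particular $P(|Y|>z)=O(u(z))$. Since $E[|Y|^2;|Y|\le y]\le\int_0^y2xP(|Y|>x)\,dx$, it follows that
$$\limsup_{z\to\infty}\frac{E[\,|Y/z|^2;\,|Y|\le\varepsilon z\,]}{u(z)}\le C\varepsilon^{2-\beta}.\tag{5}$$

**Proof of (i).** For $x\in\mathbb R^\Theta$ and a core $J$, obtain the block $x^J$ by setting to zero the coordinates with $J(\theta)\ne J$. Then $Y^J=V_JR_J$, where the vector $R_J$ is independent of $V_J$ and $E|R_J|^\beta<\infty$. Define $\mu$ on $\mathbb R^\Theta\setminus\{0\}$ by
$$\int W\,d\mu=\sum_{J\text{ leading}}E\int_0^\infty\big(C_J^+W(vR_J)+C_J^-W(-vR_J)\big)\frac{\beta\,dv}{v^{1+\beta}}.\tag{6}$$
This measure is carried by $\mathbb R^{\Theta_*}$. The substitution $r=v|R_J|$ gives its polar form, where $\nu$ has total mass $\beta\sum_{J\text{ leading}}(C_J^++C_J^-)E|R_J|^\beta\in(0,\infty)$.

First let $W$ be bounded, Lipschitz, and zero on $\{|x|\le\delta\}$. Let $0<\eta\le\delta$. If at most one block of $x$ has norm greater than $\eta$, then
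$$\Big|W(x)-\sum_JW(x^J)\Big|\le C\eta\,\mathbf 1_{|x|>\delta}.$$
By Lemma 4, the probability that two blocks of $Y/z$ have norm greater than $\eta$ is $o(u(z))$. Since $\eta$ is arbitrary,
$$EW(Y/z)=\sum_JEW(V_JR_J/z)+o(u(z)).$$
The terms with $J$ not leading are $o(u(z))$, again by Lemma 4. For leading $J$, divide by $u(z)$ and condition on $R_J$, as in Breiman's lemma [Br]. By (3), the conditional expectation converges to the inner integral in (6). By (4), it is bounded by $C(1+|R_J|)^\beta$. Dominated convergence proves (2) for such $W$.

For general $W$, take a Lipschitz cutoff $0\le\chi\le1$ equal to 0 on $\{|x|\le\varepsilon/2\}$ and to 1 on $\{|x|\ge\varepsilon\}$. We have just shown that the finite measures $\chi(x)P(Y/z\in dx)/u(z)$ converge to $\chi\mu$ on bounded Lipschitz functions, hence weakly. So (2) holds for $\chi W$. By (5) and the polar form, $(1-\chi)W$ contributes $O(\varepsilon^{2-\beta})$ to either side. Let $\varepsilon\to0$. ∎

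**Proof of (ii).** The half-spaces $\{\pm\langle h,x\rangle>1\}$ are bounded away from 0, and their boundaries are $\mu$-null by (6). By the weak convergence just proved, the two limits are their $\mu$-measures. The sum of these is
$$\sum_{J\text{ leading}}(C_J^++C_J^-)\,E|\langle h,R_J\rangle|^\beta .$$
Each $\langle h,R_J\rangle$ is a nonzero polynomial in the $X_j$, because the monomials are distinct. Each $X_j$ has infinite support, and a nonzero polynomial cannot vanish identically on a product of infinite sets. So every term is positive. ∎

The last argument also shows that, for distinct monomials, the support of $(Y(\theta))_{\theta\in\Theta_*}$ spans $\mathbb R^{\Theta_*}$. Thus the support assertion in (i) is the one stated in [KV].

## 3. Reduction to independent vectors

### Reindexing

Extend $(X_n)$ to an i.i.d. family indexed by $\mathbb Q$. Let $d(\theta)=\min J(\theta)$, with $d(\theta)=1$ if the core is empty. For integers $m\ge1$, define $Z_m\in\mathbb R^\Theta$ by
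$$Z_m(\theta)=\begin{cases}g_\theta\big((X_{m+j-d(\theta)})_{1\le j\le\ell}\big)&\text{in the shift case},\\[2pt] g_\theta\big((X_{mj/d(\theta)})_{1\le j\le\ell}\big)&\text{in the progression case}.\end{cases}$$
In both cases we have the exact identity
$$\Xi_N(\theta,t)=\frac1{b_N}\Big(\sum_{1\le n\le Nt}Z_{q_{d(\theta)}(n)}(\theta)-Nt\,a_N(\theta)\Big).\tag{7}$$
The vectors $Z_m$ have three properties.

**They are identically distributed.** Indeed, translating or dilating the indices preserves the law of the family $X$. Each $Z_m(\theta)$ is $g_\theta$ evaluated at $\ell$ distinct variables. Hence $a_N=b_NE\tau(Z_1/b_N)$, and Section 2 applies to $Z_1$ with the same $\beta,\kappa,\Theta_*$. From now on, $\mu$ denotes the measure (6) for $Z_1$.

**Their dependency graph has bounded degree.** For $m\ne m'$, write $m\sim m'$ if the definitions of $Z_m$ and $Z_{m'}$ share a variable. Then $m'-m$, respectively $m'/m$, lies in a fixed finite set. So the degrees are bounded, and the pairs $(Z_m,Z_{m'})$ with $m\sim m'$ have only finitely many joint laws.

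**Two of them are rarely large together.** Regarded as a monomial in the family $X$, the coordinate $Z_m(\theta)$ has a core that is empty or has least element $m$. So for $m\ne m'$, no coordinate of $Z_m$ has the same leading core as a coordinate of $Z_{m'}$. Lemma 4 gives
$$\rho(z):=\sup_{m\sim m'}P(|Z_m|>z,\ |Z_{m'}|>z)=o(u(z)).\tag{8}$$

### Replacement by independent copies

The next lemma is proved by Lindeberg's replacement method. Bounds of this kind are familiar in Poisson approximation; see [AGG] for indicators and [Bo] for real variables.

**Lemma 5.** *Let $B_1,\dots,B_M$ be random vectors indexed by the vertices of a graph, each independent of the family of its non-neighbours. Let $B_1',\dots,B_M'$ be independent with the same marginal laws. Then for measurable $\Phi$ with $|\Phi|\le1$,*
$$|E\Phi(B)-E\Phi(B')|\le4\sum_{i<j,\ i\sim j}\big[P(B_i\ne0,B_j\ne0)+P(B_i\ne0)P(B_j\ne0)\big].$$

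*Proof.* Take $B'$ independent of $B$, and replace $B_i$ by $B_i'$ for $i=1,\dots,M$ in turn. The difference at step $i$ is $E\Delta(B_i)-E\Delta(B_i')$, where
$$\Delta(x)=\Phi(B'_{<i},x,B_{>i})-\Phi(B'_{<i},0,B_{>i}).$$
Define $\Delta_0$ in the same way, but with $B_j$ replaced by 0 whenever $j>i$ and $j\sim i$. The random function $\Delta_0$ is independent of each of $B_i$ and $B_i'$, so $E\Delta_0(B_i)=E\Delta_0(B_i')$. Moreover,
$$|\Delta(x)-\Delta_0(x)|\le4\sum_{j>i,\ j\sim i}\mathbf 1\{x\ne0,\ B_j\ne0\}.$$
Put $x=B_i$ and $x=B_i'$, take expectations, and sum over $i$. ∎

Let $Z_1',Z_2',\dots$ be i.i.d. copies of $Z_1$. Define $\Xi_N'$ by (7) with $Z'$ in place of $Z$.

**Proposition 6.** *Let $f$ be a bounded measurable function on $D([0,T],\mathbb R^\Theta)$ that is Lipschitz for the uniform norm. Then $Ef(\Xi_N)-Ef(\Xi_N')\to0$.*

*Proof.* Fix $\varepsilon>0$. Split $Z_m=B_m+S_m$, where $B_m=Z_m\mathbf 1\{|Z_m|>\varepsilon b_N\}$. Define $\Xi_{N,\varepsilon}$ by (7) with $B_m+ES_m$ in place of $Z_m$. Define $\Xi'_{N,\varepsilon}$ likewise from $Z'$.

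*Large values.* The processes $\Xi_{N,\varepsilon}$ and $\Xi'_{N,\varepsilon}$ are the same function of $(B_m)_{m\le\ell NT}$ and $(B'_m)_{m\le\ell NT}$, respectively. The graph on these indices has $O(N)$ edges. By Lemma 5 and (8),
$$|Ef(\Xi_{N,\varepsilon})-Ef(\Xi'_{N,\varepsilon})|\le CN\big[\rho(\varepsilon b_N)+P(|Z_1|>\varepsilon b_N)^2\big]\to0 .$$

*Small values.* Colour the graph greedily with finitely many colours, so that neighbours get different colours. Vectors of one colour use disjoint sets of variables, and so are independent. Each coordinate of $\Xi_N-\Xi_{N,\varepsilon}$ therefore splits into a bounded number of partial-sum processes. Each of these has at most $NT$ independent centred terms $(S_m(\theta)-ES_m(\theta))/b_N$. Doob's inequality and (5) give
$$\limsup_NE\|\Xi_N-\Xi_{N,\varepsilon}\|_\infty^2\le C\limsup_NNE|S_1/b_N|^2\le C'\varepsilon^{2-\beta}.$$
The same bound holds for $\Xi_N'-\Xi'_{N,\varepsilon}$.

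Hence $\limsup_N|Ef(\Xi_N)-Ef(\Xi_N')|=O(\varepsilon^{1-\beta/2})$. Let $\varepsilon\to0$. ∎

Skorokhod's $J_1$ metric is bounded by the uniform metric, and bounded Lipschitz functions determine weak convergence. **It therefore suffices to prove every convergence assertion of Theorem 2 for $\Xi_N'$.** Those for $\xi_N$ then follow by applying the continuous map $\langle h,\cdot\rangle$.

## 4. Proof of Theorem 2

### The random walk

Put
$$\Lambda_N(t)=\frac1{b_N}\sum_{m\le Nt}(Z'_m-a_N),\qquad \psi(v)=\int\big(e^{i\langle v,x\rangle}-1-i\langle v,\tau(x)\rangle\big)\,\mu(dx).$$
Applying (2) to this integrand gives
$$Ee^{i\langle v,Z_1\rangle/b_N}=1+i\langle v,a_N\rangle/b_N+(\psi(v)+o(1))/N.$$
Choose $\gamma$ with $\beta/2<\gamma<\min(1,\beta)$. Then $|a_N|/b_N\le Cb_N^{-\gamma}E|Z_1|^\gamma=o(N^{-1/2})$. Taking logarithms, we find $Ee^{i\langle v,\Lambda_N(1)\rangle}\to e^{\psi(v)}$. By Skorokhod's theorem,
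$$\Lambda_N\Rightarrow\Lambda\quad\text{in }J_1\text{ on }[0,T+1],\tag{9}$$
where $\Lambda$ is the Lévy process with exponent $\psi$. The polar form of $\mu$ shows that $\Lambda$ is $\beta$-stable. By (6), its leading coordinates are nondegenerate and the others vanish.

We shall add time-changed copies of such walks. For this we need a version of the standard fact that addition is $J_1$-continuous at paths without common jumps [W].

**Lemma 7.** *For finitely many $i$, let $x_N^i\to x^i$ in $J_1$ on $[0,T+1]$, let $0<c_i\le1$, and let $0\le s_N^i\to0$. Suppose the paths $y^i(t)=x^i(c_it)$ are continuous at $T$ and no two have a common jump time. Then $\sum_ix_N^i(c_it+s_N^i)\to\sum_iy^i(t)$ in $J_1$ on $[0,T]$.*

*Proof.* By the definition of $J_1$, we have $x_N^i(c_it+s_N^i)=y^i(\phi_N^i(t))+o(1)$ uniformly on $[0,T]$. Here the $\phi_N^i\ge0$ are continuous, strictly increasing, and tend uniformly to the identity.

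Suppose first that the $y^i$ are step functions. For large $N$, the paths $\sum_iy^i\circ\phi_N^i$ and $\sum_iy^i$ take the same values in the same order, and the jump times converge. The claim follows.

In general, approximate each $y^i$ uniformly by a step function. A step placed at a continuity point of $y^i$ can be moved slightly, so all step times can be chosen distinct and different from $T$. Composition with $\phi_N^i$ does not increase the approximation error. ∎

By Skorokhod representation, the lemma also applies to weakly convergent random paths whose limits satisfy its hypotheses almost surely. Let $\pi_d$ be the projection onto the coordinates with $d(\theta)=d$.

### The shift case

By (7), uniformly in $t\le T$,
$$\Xi_N'(t)=\sum_{d=1}^\ell\pi_d\Lambda_N\Big(t+\frac{d-1}N\Big)+o_P(1).\tag{10}$$
The error consists of a bounded number of initial terms of the walk and a rounding error $O(|a_N|/b_N)$.

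Take $\Xi=\Lambda$. For each fixed $t$, the sum in (10) differs from $\Lambda_N(t)$ by boundedly many terms, each tending to 0 in probability. So the finite-dimensional distributions converge by (9). Lemma 7 with a single path gives $J_1$ convergence of each coordinate.

### The progression case

Let $L=\operatorname{lcm}(1,\dots,\ell)$. For $0\le r<L$, put
$$\Lambda_N^r(t)=\frac1{b_N}\sum_{1\le i\le Nt}(Z'_{Li-r}-a_N).$$
These are independent copies of $\Lambda_N$, so they converge jointly to independent copies $\Lambda^r$ of $\Lambda$.

For a coordinate with $d(\theta)=d$, the sum (7) runs over the multiples $m\le dNt$ of $d$. Sorting them modulo $L$ gives
$$\Xi_N'(t)=\sum_{d=1}^\ell\ \sum_{0\le r<L,\ d\mid r}\pi_d\Lambda_N^r\Big(\frac{dt}L+\frac r{LN}\Big)+O(|a_N|/b_N).\tag{11}$$
Define
$$\boxed{\ \Xi(t)=\sum_{d=1}^\ell\ \sum_{0\le r<L,\ d\mid r}\pi_d\Lambda^r\Big(\frac{dt}L\Big).\ }\tag{12}$$

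The jump times of the $\Lambda^r$, sorted by $r$ and by jump size, form countably many independent homogeneous Poisson processes. So almost surely no two different jumps occur at times with rational ratio, and no jump occurs at a rational multiple of $T$. The terms of (12) therefore satisfy the hypotheses of Lemma 7, and $\Xi_N'\Rightarrow\Xi$ in $J_1$.

The process $\Xi$ is $\beta$-stable, being a linear image of independent $\beta$-stable processes. Its coordinate $\theta$ involves only $d=d(\theta)$. That coordinate is a sum of $L/d$ independent copies of $\Lambda(\theta,dt/L)$, so it is a Lévy process with the law of $\Lambda(\theta,\cdot)$.

### Dependence structure and part (c)

The core of $Z_1(\theta)$ is $J(\theta)-d(\theta)+1$ in the shift case and $J(\theta)/d(\theta)$ in the progression case. So two leading coordinates of $Z_1$ have the same core exactly when the original cores are similar.

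By (6), $\psi(v)$ is then a sum over the similarity classes in $\Theta_*$, and each term depends only on the coordinates of $v$ in its class. The corresponding blocks of $\Lambda$ are thus independent, and so are those of $\Xi$.

Under the hypothesis of (c), every class is a singleton. The coordinates of $\Xi$ are then independent Lévy processes, so $\Xi$ and $\xi$ are Lévy processes. Also, the independent Lévy processes $\pi_d\Lambda$ almost surely have no common jumps. Lemma 7 applied to (10) therefore gives $J_1$ convergence in the shift case as well.

### The negative assertions

We use the examples of [AT] and [KV]. Take $\ell=2$ and the monomials $x_1,x_2$, so that $Z_m=(X_m,X_m)$ in both cases.

*Shift case, $F=x_2-x_1$.* Here $\xi_N(t)=(X_{\lfloor Nt\rfloor+1}-X_1)/b_N$. Consider the functionals
$$I=\int_0^T\min(1,|y(t)|)\,dt,\qquad K=\sup_{t\le T}(T-t)|y(t)|,$$
where $y$ is a scalar path, or the difference of the two coordinates of a planar path. Both are continuous in $M_2$, the weakest of the four topologies. Indeed, $M_2$ convergence is Hausdorff convergence of the graphs completed by line segments, and it implies convergence at continuity points.

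We have $EI(\xi_N)\to0$. So any weak $M_2$ limit of $\xi_N$ or $\Xi_N$ would have $I=0$, and hence $K=0$, almost surely. But $NP(|X_1|>b_N)$ tends to a positive constant, so $K(\xi_N)$ does not tend to 0 in probability. Thus no such limit exists.

*Progression case, $F=x_1+x_2$.* Formula (12) reads
$$\Xi(t)=\big(\lambda^0(t/2)+\lambda^1(t/2),\ \lambda^0(t)\big),$$
where $\lambda^0,\lambda^1$ are independent nondegenerate stable Lévy processes. The increments of $\xi$ over $[T/4,T/2]$ and $[T/2,T]$ have the form $A+B$ and $A+B'$, where $A=\lambda^0(T/2)-\lambda^0(T/4)$ and $A,B,B'$ are independent stable variables.

Their joint characteristic function at $(1,-1)$ is $Ee^{iB}Ee^{-iB'}\ne0$. If the increments were independent, it would equal this number times $|Ee^{iA}|^2<1$. So $\xi$, and hence $\Xi$, has dependent increments. The coordinates of $\Xi$ are dependent too, since otherwise $\Xi$ would be a Lévy process.

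This completes the proof of Theorem 2. ∎
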